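# A short proof of the Nikolov–Thomas localization theorem for the Kobayashi distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov and Thomas bounded the difference and the ratio of the local and global Kobayashi distances near a $\mathbb C$-convexifiable boundary point of type at most $m$. We give a short proof that uses only textbook results. It consists of proving two differential inequalities and integrating them along an arbitrary curve. It also replaces $|z-w|^{1/m}$ by $|z-w|$ in both estimates.

## 1. Introduction

For a domain $D\subset\mathbb C^n$, let $\delta$ be the Euclidean distance to $\partial D$ and $\kappa_D$ the Kobayashi–Royden metric. The Kobayashi distance $k_D$ is the infimum of the $\kappa_D$-lengths of absolutely continuous curves. On the unit disc, $k_{\mathbb D}(0,\zeta)=\tanh^{-1}|\zeta|$. Neighborhoods are open, and $B(x,t)$ denotes a Euclidean ball.

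Throughout, $D$ is a possibly unbounded domain that is **$\mathbb C$-convexifiable near $p\in\partial D$**, and $p$ is of **type at most $m$**. As in [NT], this means the following.

* There are a neighborhood $N$ of $p$ and a biholomorphism $\Phi$, defined near $\overline{D\cap N}$, such that $\Phi(D\cap N)$ is $\mathbb C$-convex.
* Near $\Phi(p)$, this image has a defining function $r$ of class $\mathcal C^m$. For every $X\ne0$, the function $\zeta\mapsto r(\Phi(p)+\zeta X)$ vanishes to order at most $m$, that is, its Taylor polynomial of degree $m$ in $\zeta,\bar\zeta$ is nonzero.

**Theorem 1.** *There is a bounded neighborhood $U_0$ of $p$ with the following property. Let $V\Subset U\subset U_0$ be neighborhoods of $p$ such that $G=D\cap U$ is connected. Then there is $C>0$ such that, for all $z,w\in D\cap V$,*

$$0\le k_G(z,w)-k_D(z,w)\le C\big(\delta(z)+|z-w|\big)\min\{1,k_D(z,w)\}.\tag{1}$$

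*Consequently, for $z\neq w$ in $D\cap V$,*

$$k_G(z,w)\le k_D(z,w)+3C|z-w|,\qquad 1\le\frac{k_G(z,w)}{k_D(z,w)}\le 1+C\big(\delta(z)+|z-w|\big).\tag{2}$$

### Previous results

The main theorem of Nikolov and Thomas [NT, Theorem 1.1] is (2) with $|z-w|^{1/m}$ in place of $|z-w|$. Since $V$ is bounded, Theorem 1 contains it.

Their proof builds on [Z, LW, BNT]. It imports the localization of $\kappa_D$ from [BNT], an upper bound for $k_D$ from [NA], and a sharp lower bound for $k_D$ from [NT2]. That lower bound rests in turn on the Diederich–Fornæss support functions [DF] and the Forstnerič–Rosay localization theorem [FR]. The proof then confines almost-geodesics, passes to a smooth $\mathbb C$-convexifiable subdomain, and ends with a case-by-case compactness argument for each of the two estimates.

Later work obtained versions for locally $m$-convex Dini-smooth domains [LPW] and for pseudoconvex domains of finite type in $\mathbb C^2$ [LiPW], together with Gehring–Hayman type theorems on geodesics. Sharper estimates are known under additional global assumptions, such as strong pseudoconvexity, or convexity and visibility [N]. Localization without a rate holds under visibility-type hypotheses [S, NO1].

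### What is new

The main contribution is the proof. It uses no geodesics, no Diederich–Fornæss functions and no auxiliary smooth subdomain, and it quotes no boundary estimate for an invariant metric. Both estimates come from the single inequality (1). Besides the Schwarz lemma and the smoothness of $\delta$ near a $\mathcal C^2$ boundary, the main argument needs two classical facts.

**(F1)** Every boundary point of a $\mathbb C$-convex domain lies on a complex hyperplane that misses the domain [APS, §2.3]. At a smooth point, this is necessarily the complex tangent hyperplane.

**(F2)** (Beurling–Nevanlinna; see [Ra, §4.5].) Let $v\le0$ be subharmonic on $\mathbb D$, with $\inf_{|\zeta|=t}v\le-1$ for every $t\in[0,1)$. Then
$$v(\zeta)\le-\frac2\pi\arcsin\frac{1-|\zeta|}{1+|\zeta|}\le-\frac{1-|\zeta|}{\pi}.$$

To my knowledge, the exponent $1$ in (2) is also new in this generality. It cannot be raised in the additive estimate. Indeed, let $D$ be the unit ball and $G=D\cap\{\operatorname{Re}z_1>1-\eta\}$ a small cap. Both retract holomorphically onto their slices by the $z_1$-axis, and the Poincaré densities of these slices differ at every point of the smaller one.

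Several ingredients are borrowed. Using $n$ supporting hyperplanes is standard for $\mathbb C$-convex domains, as is the bound on affine discs in Lemma 2 (see [NPZ]). We select the hyperplanes by Auerbach's determinant argument. The first inequality of Proposition 3 is modelled on Balogh–Bonk [BB]. Bounding the boundary distance along a geodesic from both endpoints appears, for example, in [NO2].

We assume $m\ge2$ until Section 5. This is automatic when $n\ge2$, as one sees by taking $X$ complex tangential. The letters $c,C$ denote positive constants that may change from line to line, but do not depend on the points, vectors, discs or curves involved. We write $f\asymp g$ if $cg\le f\le Cg$.

## 2. Two auxiliary functions

All of the convexity and finite type is used in the following lemma.

**Lemma 2.** *There are a ball $B_0$ centered at $p$ and a $\mathcal C^1$ function $\rho\asymp\delta$ on $D\cap B_0$ with the following property. For every $a\in D$ close enough to $p$, there are a zero-free holomorphic function $f$ and a pluriharmonic function $P$ on $D\cap B_0$ such that*

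$$f(a)=\rho(a),\qquad d(\operatorname{Re}f)_a=d\rho_a,\qquad |\arg f(z)|\le\frac\pi2+C\big(|z-a|+\rho(a)\big),\tag{3}$$

$$P(z)\ge|z-a|^{1/2},\qquad P(a)\le C\rho(a)^{1/(2m)}.\tag{4}$$

*Proof.* The statement is local, and it survives pulling back by $\Phi$, which is bi-Lipschitz near $p$. So we may assume that $D$ is $\mathbb C$-convex. Let $\rho$ be the signed distance to $\partial D$, positive in $D$. It is $\mathcal C^2$ near $p$.

Take $B_0$ small. For $q\in\partial D\cap B_0$, let $\nu_q=\nabla\rho(q)$ be the inner unit normal, and put $\ell_q(z)=\langle z-q,\nu_q\rangle$, using the Hermitian product. By (F1), the hyperplane $\{\ell_q=0\}$ misses $D$.

*Construction of $f$.* Let $z\in D\cap B_0$. Its projection $z^*=z-\ell_q(z)\nu_q$ to that hyperplane is not in $D$. On the segment $[z^*,z]$ we have $|\nabla\rho-\nu_q|\le C|z-q|$. Hence
$$0<\rho(z)-\rho(z^*)\le\operatorname{Re}\ell_q(z)+C|z-q|\,|\ell_q(z)|.$$
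After shrinking $B_0$, this gives
$$|\arg\ell_q(z)|\le\frac\pi2+C|z-q|\le\frac{2\pi}3.\tag{5}$$
Thus (3) holds for $f=\ell_q$, where $q$ is the boundary point nearest to $a$.

*Affine discs centered at $a$ are small.* By the type condition and continuity, for $a$ near $p$ and $|X|=1$, the degree $m$ Taylor polynomial of $\zeta\mapsto r(a+\zeta X)$ has a coefficient of modulus at least $c$. All norms on polynomials of degree at most $m$ are equivalent, and the Taylor remainder is uniformly $o(|\zeta|^m)$. So there is $t_0>0$ such that
$$\sup_{|\zeta|<t}|r(a+\zeta X)|\ge ct^m,\qquad 0<t\le t_0.$$

Suppose that the disc $\{a+\zeta X:|\zeta|<t\}$ lies in $D$, with $t\le t_0$. The affine function $f$ has no zero on this disc, so $|f|\le2f(a)=2\rho(a)$ there. Also $|r|\le C\delta\le C|f|$ there, because $\{f=0\}$ misses $D$. Therefore $t^m\le C\rho(a)$.

It follows that, for a suitable $R=C\rho(a)^{1/m}$ and all $a$ near $p$, every complex line through $a$ meets the compact set $Q=\partial D\cap\overline{B(a,R)}\subset B_0$.

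*Construction of $P$.* For $q\in Q$, define a linear form $\lambda_q$ by
$$\ell_q(a+X)/\ell_q(a)=1+\lambda_q(X).$$
If $q=a+\tau X\in Q$, then $\lambda_q(X)=-1/\tau$. Hence
$$|X|\le R\max_{q\in Q}|\lambda_q(X)|,\qquad X\in\mathbb C^n.$$
In particular, the forms $\lambda_q$ span the dual space. Choose $q_1,\dots,q_n\in Q$ to maximize $|\det(\lambda_{q_1},\dots,\lambda_{q_n})|$. By Cramer's rule, each $\lambda_q$ is a combination of the $\lambda_{q_j}$ with coefficients of modulus at most $1$.

Put $g_j=(\ell_{q_j}/|\ell_{q_j}(a)|)^{1/2}$, with the principal square root. Then
$$|z-a|\le R\sum_j|\lambda_{q_j}(z-a)|\le R\sum_j\big(1+|g_j(z)|^2\big).$$
We have $|g_j(a)|=1$, and (5) gives $|g_j|\le2\operatorname{Re}g_j$. So
$$P=R^{1/2}\sum_j(1+2\operatorname{Re}g_j)$$
satisfies (4). ∎

## 3. Two differential inequalities

**Proposition 3.** *Let $\alpha=1/(3m)$. There are a ball $U_0$ centered at $p$ and a $\mathcal C^1$ function $h\asymp\delta$ on $D\cap U_0$ such that, for $a\in D\cap U_0$ and $X\in\mathbb C^n$,*
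$$|dh_a(X)|\le2h(a)\,\kappa_D(a;X),\qquad |X|\le Ch(a)^\alpha\,\kappa_D(a;X).\tag{6}$$

*Proof.* Let $a\in D$ be close to $p$, so that $\varepsilon=\rho(a)^\alpha$ is small. Take $f$ and $P$ from Lemma 2. By (4), the function
$$u=\max\{-1,-P/\sqrt\varepsilon\}$$
equals $-1$ outside $B(a,\varepsilon)\Subset B_0$. It therefore extends by $-1$ to a plurisubharmonic function $u\le0$ on all of $D$. Since $P(a)\le C\varepsilon^{3/2}$, we have $u(a)\ge-C\varepsilon$.

We claim that there is a constant $C_1$ such that every holomorphic map $\varphi:\mathbb D\to D$ with $\varphi(0)=a$ satisfies
$$|\varphi(\zeta)-a|<\varepsilon\quad\text{for }|\zeta|<1-C_1\varepsilon.\tag{7}$$
Suppose that $|\varphi(\zeta_0)-a|\ge\varepsilon$, and let $\mu$ be the automorphism of $\mathbb D$ exchanging $0$ and $\zeta_0$. By the maximum principle, every circle $|\zeta|=t<1$ contains a point where $|\varphi\circ\mu-a|\ge\varepsilon$. At such a point, $u\circ\varphi\circ\mu=-1$. So (F2) gives
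$$-C\varepsilon\le u(a)=(u\circ\varphi\circ\mu)(\zeta_0)\le-(1-|\zeta_0|)/\pi,$$
which proves (7).

By (7) and Cauchy's estimate, $|\varphi'(0)|\le2\varepsilon$. By (7) and (3), $f\circ\varphi$ maps the disc $|\zeta|<1-C_1\varepsilon$ into a sector $|\arg|<\beta\pi/2$, where $\beta=1+C\varepsilon$. Thus $(f\circ\varphi)^{1/\beta}$ has positive real part on that disc, and the Schwarz lemma gives
$$|(f\circ\varphi)'(0)|\le\frac{2\beta f(a)}{1-C_1\varepsilon}\le2\rho(a)(1+C_2\varepsilon).$$

These bounds hold for every $\varphi$, and $|d\rho_a(X)|\le|f'(a)X|$ by (3). By the definition of $\kappa_D$,
$$|d\rho_a(X)|\le2\rho(a)\big(1+C_2\rho(a)^\alpha\big)\kappa_D(a;X),\qquad |X|\le2\rho(a)^\alpha\kappa_D(a;X).$$
Finally, put $h=\rho\,(1+C_2\rho^\alpha)^{-1/\alpha}$. Then $h\asymp\rho$ and
$$\frac{dh}h=\frac{d\rho}{\rho\,(1+C_2\rho^\alpha)},$$
which gives (6). ∎

## 4. Proof of Theorem 1

Take $U_0$ from Proposition 3, small enough that $\partial D$ is $\mathcal C^2$ near $\overline{U_0}$. Fix $V\Subset U\subset U_0$ with $G=D\cap U$ connected. Constants may now depend on $U$ and $V$. For $z,w\in D\cap V$, put
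$$H=\delta(z)+\delta(w)+|z-w|\le2\big(\delta(z)+|z-w|\big).$$

We need a well-known upper bound (cf. [FR, NA]), which uses only smoothness. We include its proof.

**Lemma 4.** *For $z,w\in D\cap V$,*
$$k_G(z,w)\le\log\frac{CH}{\sqrt{\delta(z)\delta(w)}}.$$

*Proof.* If $y\in B(x,t)\subset G$, then
$$k_G(x,y)\le\frac12\log\frac{t+|x-y|}{t-|x-y|}.\tag{8}$$
Let $\nu_q$ denote the inner unit normal to $\partial D$ at $q$. Fix $0<t_1<\operatorname{dist}(V,\partial U)$ so small that, for all $q,q'\in\partial D$ within $t_1$ of $V$, we have $B(q+t_1\nu_q,t_1)\subset G$, and $|\nu_q-\nu_{q'}|\le1/4$ whenever $|q-q'|\le t_1$.

Let $t=\min\{4H,t_1\}$. If $\delta(z)\ge t$, put $z'=z$. Otherwise write $z=q+\delta(z)\nu_q$ with $q\in\partial D$, and put $z'=q+t\nu_q$. In both cases $B(z',t)\subset G$, and (8) gives
$$k_G(z,z')\le\tfrac12\log\big(8H/\delta(z)\big).$$

Define $w'$ in the same way. It remains to see that $k_G(z',w')\le C$. If $t=t_1$, then $z'$ and $w'$ lie in a fixed compact subset of the domain $G$. If $t=4H$, then both points were moved and $|z'-w'|\le H+t/4=t/2$, so (8) applies. ∎

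Now fix an open set $W$ with $V\Subset W\Subset U$.

**Step 1: integrating (6).** Let $\sigma$ be a curve in $D\cap U_0$ starting at $x$, and let $L(t)$ be its $\kappa_D$-length up to time $t$. The first inequality in (6) gives
$$h(\sigma(t))\le h(x)e^{2L(t)}.\tag{9}$$
The second then gives
$$|\sigma(t)-x|\le Ch(x)^\alpha\int_0^{L(t)}e^{2\alpha s}\,ds\le Ch(x)^\alpha\big(e^{2\alpha L(t)}-1\big).$$

Let $(A,A')$ be either $(V,W)$ or $(W,U)$. A curve in $D$ from $x\in A$ to $y\notin A'$ moves a fixed Euclidean distance from $x$ before it leaves $A'$. Therefore
$$e^{2\alpha k_D(x,y)}\ge1+\big(c/h(x)\big)^\alpha\ge\big(1+c/h(x)\big)^\alpha,$$
since $\alpha\le1$. That is,
$$e^{2k_D(x,y)}\ge1+\frac c{h(x)},\qquad x\in D\cap A,\quad y\in D\setminus A'.\tag{10}$$

**Step 2: localizing the metric.** This is Royden's argument [Ro]. Let $\varphi:\mathbb D\to D$ be holomorphic, with $\varphi(0)=x\in W$. If $\varphi(\zeta)\notin U$, then (10) gives
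$$\frac{1+|\zeta|}{1-|\zeta|}\ge1+\frac c{h(x)}.$$
So $\varphi$ maps the disc of radius $(1+2h(x)/c)^{-1}$ into $G$. Hence
$$\kappa_G(x;X)\le\big(1+Ch(x)\big)\kappa_D(x;X),\qquad x\in D\cap W.\tag{11}$$

**Step 3: localizing the distance.** Let $z,w\in D\cap V$, and let $\sigma$ be any curve in $D$ from $z$ to $w$. Denote its $\kappa_D$-length by $T$, and put $M=\sqrt{h(z)h(w)}\,e^T$. We claim that
$$k_G(z,w)\le T+CM\min\{1,T\}.\tag{12}$$

Suppose first that $\sigma$ stays in $W$. Applying (9) from both ends gives
$$h(\sigma(t))\le\min\big\{h(z)e^{2L(t)},\ h(w)e^{2(T-L(t))}\big\}=Me^{-2|L(t)-s_0|},$$
where $s_0\in\mathbb R$ is defined by $h(z)e^{2s_0}=M$. Integrating (11) along $\sigma$, we obtain
$$k_G(z,w)\le T+CM\int_0^Te^{-2|s-s_0|}\,ds\le T+CM\min\{1,T\}.$$

Suppose instead that $\sigma$ passes through a point $y\notin W$. Then $T\ge k_D(z,y)+k_D(w,y)$, so (10) gives
$$e^{2T}\ge\Big(1+\frac c{h(z)}\Big)\Big(1+\frac c{h(w)}\Big).$$
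Since $h$ is bounded, both $T$ and $M$ are bounded below by positive constants. Since $H$ is bounded and $h\asymp\delta$, Lemma 4 gives $k_G(z,w)-T\le\log(C/M)\le C$. So (12) holds in this case too.

**Conclusion.** We have $k_D\le k_G$ because $G\subset D$. Apply (12) to curves whose lengths tend to $k_D(z,w)$. By Lemma 4,
$$M\longrightarrow\sqrt{h(z)h(w)}\,e^{k_D(z,w)}\le CH.$$
This proves (1).

If $z\ne w$, then $k_G(z,w)>0$ because $G$ is bounded, and so $k_D(z,w)>0$ by (1). Dividing (1) by $k_D(z,w)$ gives the ratio estimate in (2).

The additive estimate is immediate from (1) when $\delta(z)\le2|z-w|$. Otherwise, the inclusion $B(z,\delta(z))\subset D$ gives $k_D(z,w)\le2|z-w|/\delta(z)$, and the right side of (1) is again at most $3C|z-w|$. ∎

## 5. The borderline case $n=m=1$

The proof in [NT] uses more than $\mathcal C^1$ regularity. Read literally, however, the statement also allows $n=m=1$, where $\partial D$ is only a $\mathcal C^1$ arc near $p$. A conformal map reduces this case to Section 4.

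Choose a closed Jordan region $E\subset\mathbb C\setminus D$ that coincides with $\mathbb C\setminus D$ near $p$. Let $\psi$ map $\widehat{\mathbb C}\setminus E$ conformally onto the upper half-plane $\Pi$. By the theorems of Carathéodory and Schoenflies, $\psi$ extends to a homeomorphism of $\widehat{\mathbb C}$. We normalize it so that $\psi(p)=0$.

For a univalent function $F$ on $\mathbb D$, the Schwarz lemma and Koebe's bound $|F'(\zeta)|\ge c(1-|\zeta|)$ give
$$\operatorname{dist}\big(F(\zeta),\partial F(\mathbb D)\big)\le(1-|\zeta|^2)|F'(\zeta)|\le C|F'(\zeta)|^2.$$
Applying this to $\psi^{-1}$, composed with Möbius maps, yields $|\psi'|\le C\delta^{-1/2}$ on $D$ near $p$. Since $\partial D$ is a $\mathcal C^1$ graph there, integration shows that $\psi$ is $\frac12$-Hölder on $\overline D$ near $p$.

Denote images under $\psi$ by tildes, and take $U_0$ small. The domain $\tilde D\subset\Pi$ coincides with $\Pi$ near $0$, so Section 4 applies to it with $m=2$.

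If $x\in\tilde D\cap\tilde W$ and $y=\operatorname{Im}x$ is small, then $\tilde G$ contains a half-disc $\Pi\cap B(\operatorname{Re}x,b)$ of fixed radius $b$. The explicit Poincaré metric of this half-disc gives
$$\kappa_{\tilde G}(x;X)\le\frac{b^2+y^2}{b^2-y^2}\,\kappa_\Pi(x;X)\le(1+Cy^2)\,\kappa_{\tilde D}(x;X).$$
So (11) holds for $\tilde D$ with $h^2$ in place of $h$. When $y$ is bounded below, this follows from (11) itself.

Step 3 now gives (12) with $M^2$ in place of $M$. By conformal invariance,
$$k_G(z,w)-k_D(z,w)\le C\tilde H^2\min\{1,k_D(z,w)\},$$
where $\tilde H$ is the quantity $H$ for the points $\tilde z,\tilde w$ of $\tilde D$. Hölder continuity gives $\tilde H^2\le CH$. This proves (1), and (2) follows as before. ∎
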